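# On soliton resolution for the time-discrete generalized lattice Heisenberg magnet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-discrete generalized lattice Heisenberg magnet (GLHM) model is an integrable chain of $N\times N$ matrix spins. Special solutions of it have been constructed by Darboux transformation. We prove that Darboux transforms of the vacuum describe the long-time behaviour of every Hermitian solution of finite magnetization and energy, uniformly on the lattice and for spins of any size and signature. No weighted decay or genericity is assumed: the scattering coefficient may have multiple zeros, infinitely many zeros, zeros on the continuous spectrum and a singular inner factor. We determine the incoming and outgoing solitons from the initial data and show that every limiting profile is a multisoliton with simple poles. We also give a necessary and sufficient condition for the Cauchy problem to be solvable.

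*PACS: 02.30.Ik, 05.45.Yv*

*Keywords: Integrable lattices, Darboux transformation, soliton resolution, inner functions*

## 1. Introduction

Integrable equations in discrete space and time serve both as lattice models and as structure-preserving numerical schemes. Large families of their exact solutions are known. Much less is known about the solution that starts from given initial data, although one expects it to break up into solitons and decaying radiation. This expectation is called soliton resolution.

The integrable lattice Heisenberg magnet [1, 2] was discretized in time, in matrix form, by Tsuchida [3]. The resulting GLHM model has the Lax pair

$$
\phi_{n+1}^m=(I+\lambda\mathcal U_n^m)\phi_n^m,\qquad
\phi_n^{m+1}=\Big(I+\frac{h\lambda}{1-\lambda^2}\mathcal J_n^m(I+\lambda\mathcal U_n^m)\Big)\phi_n^m, \tag{1.1}
$$

with $(\mathcal U_n^m)^2=I$, and the equations of motion

$$
\frac1h(\mathcal U_n^{m+1}-\mathcal U_n^m)=\mathcal J_{n+1}^m-\mathcal J_n^m,\qquad
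\mathcal J_n^m\mathcal U_n^m=\mathcal U_{n-1}^{m+1}\mathcal J_n^m. \tag{1.2}
$$

Fix $1\le k<N$ and put $P=\operatorname{diag}(I_k,0)$, $Q=I-P$ and $\Sigma=P-Q$. We take the spins to be unitarily conjugate to $\Sigma$, so that they range over a complex Grassmannian. For each $m$ we impose the boundary conditions

$$
\mathcal M:=\frac18\sum_n\operatorname{tr}(\mathcal U_n^m-\Sigma)^2<\infty,\qquad
\lim_{n\to\pm\infty}\mathcal J_n^m=ia+b\Sigma. \tag{1.3}
$$

Here $a$, $b$ and $h\neq0$ are real constants. We set

$$
\kappa=hb-1,\qquad \epsilon=\operatorname{sgn}\kappa,\qquad q=|\kappa|-iha,
$$

and exclude the degenerate values $\kappa=0$ and $q=1$. We call $\mathcal M$ the magnetization. The energy is

$$
\mathcal E=-\sum_n\log\Big|\det\tfrac12(\mathcal U_n^m+\mathcal U_{n+1}^m)\Big|. \tag{1.4}
$$

Under (1.3), it is finite exactly when all sums of neighbouring spins are invertible.

Riaz and Hassan [4] constructed a Darboux transformation (DT) for (1.2) and wrote its iterates as quasideterminants. Amjad and Haider [5] gave a binary DT. Closely related Grassmannian circuits were introduced in [6]. These works do not determine the long-time behaviour of general decaying data. Inverse scattering has been developed for some scalar fully discrete equations [7].

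In continuous time, long-time asymptotics have been obtained by nonlinear steepest descent [8]. Examples are the focusing Ablowitz–Ladik lattice [9, 10], a matrix Schrödinger system [11] and the continuous Heisenberg magnet [12]. This method gives rates, but it uses extra decay and spectral hypotheses. For instance, [10] allows multiple poles but assumes weighted $\ell^2$ data, finitely many eigenvalues and no spectral singularity. The paper [12] assumes Schwartz data without solitons.

In this paper we prove soliton resolution for every solution of (1.2)–(1.3) of finite energy. As $m\to\pm\infty$, the solution is uniformly close to a superposition of Darboux transforms of the vacuum, one for each soliton velocity. It tends uniformly to the vacuum if and only if the spectral problem has no eigenvalue. The precise statement is the theorem in Section 4. To our knowledge it is new even for $N=2$.

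Several earlier ideas enter the proof. Our DT extends the dressing by simple factors [13] to inner functions, whose multiplicative theory is due to Potapov [14]. The mean-square construction of Jost solutions follows the approach of nonlinear Fourier analysis [15, 16]. The study of limits of translates is modelled on Remling's theorem for Jacobi matrices [17]. To remove multiple poles and singular factors from these limits, we use a discrete analogue of the Orlov–Schulman operator [18]. This last step was suggested by Shkarin's commutator argument for the Volterra operator [19].

Section 2 constructs the DT. Section 3 treats the Jost solutions and the Cauchy problem. Section 4 proves soliton resolution and computes the asymptotic solitons. Section 5 contains some final comments.

## 2. Discrete Darboux transformation

### 2.1 Unitary form of the Lax pair

Put $z=\lambda^{-1}$ and relabel the sites by

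$$
U_n^m=\mathcal U_{n-m}^m,\qquad W_n^m=h\mathcal J_{n-m-1}^m-\mathcal U_{n-m-1}^m.
$$

This does not affect estimates that are uniform in $n$. A velocity $c$ in the new labels is the velocity $c-1$ in the old ones. Comparison of powers of $z$ shows that (1.2) is equivalent to

$$
(z+W_{n+1}^m)(z+U_n^m)=(z+U_n^{m+1})(z+W_n^m). \tag{2.1}
$$

For imaginary $z$, the matrix $(z+U_n^m)/(z+1)$ is unitary. Hence the singular values of $z+W_n^m$ do not depend on $n$. Since $W_n^m\to iha+\kappa\Sigma$, the matrix $Y=W_n^m-iha$ satisfies $(it+Y)^*(it+Y)=t^2+\kappa^2$ for all real $t$. Thus $Y=Y^*$ and $Y^2=\kappa^2$. We may therefore write

$$
U_n^m=I-2Q_n^m,\qquad W_n^m=iha+|\kappa|(I-2\Pi_n^m),
$$

with orthogonal projections $Q_n^m$ and $\Pi_n^m$.

Let $\mathbb H=\{\operatorname{Re}z>0\}$. For $p\in\mathbb H$ and an orthogonal projection $\Pi$, define

$$
\beta_p(z)=\frac{z-p}{z+\bar p},\qquad E_p(\Pi)=I-\Pi+\beta_p\Pi.
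$$

With $A_n^m=E_1(Q_n^m)$ and $B_n^m=E_q(\Pi_n^m)$, the model becomes

$$
B_{n+1}^mA_n^m=A_n^{m+1}B_n^m, \tag{2.2}
$$

$$
\mathcal M=\sum_n\operatorname{tr}PQ_n^m<\infty,\qquad \lim_{n\to\pm\infty}\Pi_n^m=\Pi_\circ. \tag{2.3}
$$

Here $\Pi_\circ=Q$ if $\epsilon=1$, and $\Pi_\circ=P$ if $\epsilon=-1$.

Let $\Phi_n^m$ solve $\Phi_{n+1}^m=A_n^m\Phi_n^m$ and $\Phi_n^{m+1}=B_n^m\Phi_n^m$, with $\Phi_0^0=I$. It is rational in $z$ and unitary on $i\mathbb R$. It is holomorphic and invertible in $\overline{\mathbb H}\setminus\{1,q\}$. For the vacuum $U=\Sigma$ it equals $g_n^m=E_1(Q)^nE_q(\Pi_\circ)^m$. Up to a scalar power of $\beta_q$, this is

$$
P+f_n^mQ,\qquad f_n^m=\beta_1^{\,n}\beta_q^{\,\epsilon m}. \tag{2.4}
$$

### 2.2 The class of Darboux matrices

A *Schur function* is a holomorphic matrix function on $\mathbb H$ of operator norm at most one. It is *inner* if its boundary values are unitary almost everywhere. We take Hardy spaces with respect to the harmonic measure $\omega$ of the point $z=1$, and refer to [20, 21] for their standard properties.

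Let $F$ be a square Schur function with $\det F\not\equiv0$. The canonical factorization of $\det F$ gives a positive measure $\mu_F$ on $\overline{\mathbb H}\cup\{\infty\}$ such that

$$
-\log|\det F(z)|=\int\mathcal P(z,p)\,d\mu_F(p), \tag{2.5}
$$

where

$$
\mathcal P(z,p)=-\frac{\log|\beta_p(z)|}{\operatorname{Re}p},\qquad
\mathcal P(z,it)=\frac{2\operatorname{Re}z}{|z-it|^2},\qquad
\mathcal P(z,\infty)=\operatorname{Re}z.
$$

A zero $p$ of order $r$ has mass $r\operatorname{Re}p$. On $i\mathbb R$, the measure is the vague limit of $-\frac1{2\pi}\log|\det F(x+it)|\,dt$ as $x\downarrow0$. We have $\mu_{FG}=\mu_F+\mu_G$. For scalar Schur functions, $\gamma_1/\gamma_2$ is a Schur function exactly when $\mu_{\gamma_1}\ge\mu_{\gamma_2}$. Note also that the adjugate of a Schur function is a Schur function.

We need three facts of classical type, and include their proofs.

**(A) Division.** *Let $\gamma_1,\gamma_2$ be scalar Schur functions with mutually singular measures. If $\gamma_1Z$ and $\gamma_2Z$ are Schur functions, then so is $Z$.*

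Indeed, let $\xi=\langle Ze,e'\rangle\not\equiv0$ with unit vectors $e,e'$. Then $\mu_{\gamma_1\xi}+\mu_{\gamma_2}=\mu_{\gamma_2\xi}+\mu_{\gamma_1}$. Hence $\mu_{\gamma_1\xi}\ge\mu_{\gamma_1}$, and $|\xi|\le1$.

**(B) Normalization.** Put $\ell(F)=-\lim_{x\to+\infty}\frac x2\log|\det F(x)|$. For finite $p$ we have $x\mathcal P(x,p)\to2$, and $x\mathcal P(x,p)\le8$ when $x\ge2\operatorname{Re}p$. So $\ell(F)$ is the total mass of $\mu_F$, except that it is infinite if there is an atom at $\infty$.

*If $\ell(F)<\infty$, then $F(+\infty)$ exists and is unitary. If this limit is $I$, we call $F$ normalized. There is then a matrix $\rho(F)\ge0$ of trace $\ell(F)$ such that*

$$
F(x)=I-\frac{2\rho(F)}x+o(x^{-1}),\qquad
\|I-F(z)\|\le\frac{2\ell(F)}{\operatorname{Re}z},\qquad
\ell(F)=\sup_{x>0}\frac x2\operatorname{Re}\operatorname{tr}(I-F(x)). \tag{2.6}
$$

To see this, note that $\operatorname{tr}(I-F(x)^*F(x))\le(4\ell+o(1))/x$. Any limit point $u$ of $F(x)$ is therefore unitary. Apply the Cauchy–Schwarz inequality to the positive kernel $(I-F(y)^*F(z))/(z+\bar y)$ and let $y=x\to\infty$. This gives

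$$
\|u-F(z)\|^2\le\frac{\ell\,\|I-F(z)^*F(z)\|}{\operatorname{Re}z}\le\frac{2\ell\,\|u-F(z)\|}{\operatorname{Re}z},
$$

which proves the existence of the limit and the bound. If $u=I$, then $I-F$ has nonnegative real part and is $O(1/x)$. By the Herglotz theorem it equals $2\int(z-it)^{-1}d\sigma(t)$ for a finite positive matrix measure $\sigma$. The remaining claims follow with $\rho=\sigma(\mathbb R)$.

By (2.6), normalized functions with $\ell\le\text{const}$ form a compact family under locally uniform convergence, and $\ell$ is lower semicontinuous on it.

**(C) Factorization.** *For every Borel set $\Omega\subset\overline{\mathbb H}$, there is a factorization $F=GH$ into Schur functions with $\mu_H=\mu_F|_\Omega$. The factor $H$ is unique up to a constant unitary on the left.*

When $\mu_F(\Omega)<\infty$, we normalize $H$ and denote it by $F_\Omega$.

For uniqueness, apply (A) to $H_1H_2^{-1}=G_1^{-1}G_2$ with the scalars $\det H_2$ and $\det G_1$. This quotient is a Schur function whose determinant has modulus one in $\mathbb H$, so it is a constant unitary.

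For existence, take the weight equal to $F^*F$ on $\Omega\cap i\mathbb R$ and to $I$ on the rest of the axis. The logarithm of its determinant is integrable. By the Wiener–Masani theorem it equals $H_0^*H_0$ for an outer Schur function $H_0$. By Smirnov's maximum principle, $F_1=FH_0^{-1}$ is a Schur function. The measure $\mu_{F_1}|_\Omega$ has no absolutely continuous part, so it belongs to a scalar inner function $\gamma$.

By the Beurling–Lax theorem, the closure of the row space $H^2F_1+\gamma H^2$ is $H^2D$ for an inner $D$, of size $r$ say. This $D$ is a right divisor of both $F_1$ and $\gamma I$, so $\mu_D\le\mu_\gamma$. Conversely, $D$ is an $H^2$ limit of matrices $C_1F_1+\gamma C_2$. Their determinants lie in the closed space $\gamma H^{2/r}$, so $\gamma$ divides $\det D$. Thus $H=DH_0$ has the required measure.

### 2.3 The transformation

Take any solution of (2.2) as a seed. Let $F$ be a bounded holomorphic $N\times N$ function on $\mathbb H$, invertible at $1$ and $q$. For $p\in\{1,q\}$, the function

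$$
F'=E_p(\Pi')\,F\,E_p(\Pi)^{-1} \tag{2.7}
$$

has the single possible polar term $\beta_p^{-1}(I-\Pi')F\Pi$. It is therefore holomorphic and invertible at $p$ exactly when

$$
\operatorname{Ran}\Pi'=F(p)\operatorname{Ran}\Pi. \tag{2.8}
$$

In that case $\det F'=\det F$ and $\|F'\|_\infty=\|F\|_\infty$. The step can be reversed by using $\ker\Pi'=F'(p)\ker\Pi$.

Start with $F_0^0=F$ and apply (2.7) along each lattice edge, with $E_p(\Pi)$ the seed matrix on that edge. We check that the result is independent of the path. The two routes around an elementary square give functions that differ by a rational left factor. This factor is unitary on $i\mathbb R$ and equals $I$ at infinity. It is holomorphic and invertible in $\mathbb H$, including at $1$ and $q$, where both functions are invertible. By reflection and Liouville's theorem it equals $I$.

The new projections therefore solve (2.2), with unchanged ranks. We denote the new solution by $U[F]$, and we have

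$$
F_n^m=\Phi[F]_n^m\,F\,(\Phi_n^m)^{-1}. \tag{2.9}
$$

At each site, $U[F]$ depends continuously on $F$. For the vacuum seed, $\Sigma[F]$ does not change when $F$ is multiplied on the right by a block-diagonal factor, because such a factor commutes with $g_n^m$.

Now let $F=D$ be a normalized inner function. Then so is every $D_n^m$. The coefficient of $z^{-1}$ in (2.7) gives

$$
U[D]_n^m=U_n^m-2\big(\rho(D_{n+1}^m)-\rho(D_n^m)\big),\qquad
\|U[D]_n^m-U_n^m\|\le2\ell(D). \tag{2.10}
$$

We verify that the boundary conditions (2.3) are preserved. By telescoping, the new magnetization is at most $\mathcal M+\ell(D)$. In particular $U[D]_n^m\to\Sigma$ as $n\to\pm\infty$. If $D_\infty$ is a limit point of $D_n^m$ at either end, then so is $g_l^0D_\infty(g_l^0)^{-1}$ for every integer $l$. These are all contractions, which forces $D_\infty$ to be block diagonal. It is invertible at $q$, so (2.8) gives $\Pi[D]_n^m\to\Pi_\circ$.

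Thus every normalized inner function invertible at $1$ and $q$ defines a DT. It is regular on the whole lattice and preserves Hermiticity, the constraint $U^2=I$ and the boundary conditions.

We call $\Sigma[D]$ a *multisoliton with simple poles* if

$$
D=\cdots E_{p_2}(\pi_2)E_{p_1}(\pi_1),\qquad p_i\ne p_j\quad(i\ne j), \tag{2.11}
$$

with orthogonal projections $\pi_i$. The product may be empty, finite or infinite.

Finite products give the familiar quasideterminant solutions. Let the columns of $\theta_i$ form a basis of $\ker D(p_i)$, and put

$$
\Theta_n^m=\big(g_n^m(p_1)\theta_1,\dots,g_n^m(p_K)\theta_K\big),\qquad
(\mathcal G_n^m)_{ij}=\frac{(g_n^m(p_i)\theta_i)^*\,g_n^m(p_j)\theta_j}{\bar p_i+p_j}.
$$

The Gram matrix $\mathcal G$ is positive definite. With $\Lambda=\operatorname{diag}(p_iI)$, the standard dressing formula reads $D_n^m=I-\Theta\mathcal G^{-1}(z+\Lambda^*)^{-1}\Theta^*$. Writing $\Delta_n^+$ for the forward difference, we obtain

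$$
\Sigma[D]_n^m=\Sigma-\Delta_n^+\big(\Theta\mathcal G^{-1}\Theta^*\big)
=\Sigma+\Delta_n^+\begin{vmatrix}\mathcal G_n^m&(\Theta_n^m)^*\\ \Theta_n^m&\boxed{O}\end{vmatrix}. \tag{2.12}
$$

## 3. Jost solutions and the Cauchy problem

### 3.1 The spectral measure

Fix a configuration with $\mathcal M<\infty$ and omit the index $m$. For $l<n$ put

$$
T_{n,l}=A_{n-1}\cdots A_l,\qquad \hat T_{n,l}=\beta_1^{\,n-l}T_{n,l}^{-1},\qquad g_n=P+\beta_1^nQ.
$$

Both $T_{n,l}$ and $\hat T_{n,l}$ are inner. The square blocks $PT_{n,l}P$ and $Q\hat T_{n,l}Q$ are normalized, each with $\ell=\sum_{l\le j<n}\operatorname{tr}PQ_j$. The mean value property and (2.6) give

$$
\begin{aligned}
\int\|g_n^{-1}T_{n,l}g_l-I\|_{HS}^2\,d\omega
&=2\operatorname{Re}\operatorname{tr}\big(I-PT_{n,l}(1)P-Q\hat T_{n,l}(1)Q\big)\\
&\le8\sum_{l\le j<n}\operatorname{tr}PQ_j.
\end{aligned}
$$

Hence the limits

$$
M_n^-=\lim_{l\to-\infty}T_{n,l}g_{l-n},\qquad M_n^+=\lim_{l\to+\infty}T_{l,n}^{-1}g_{l-n}
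$$

exist in $L^2(\omega)$. They are unitary with determinant one. They satisfy $M_{n+1}^\pm=A_nM_n^\pm g_1^{-1}$, and $M_n^\pm\to I$ as $n\to\pm\infty$.

Define the Jost matrices

$$
\Psi_n=M_n^-P+M_n^+Q,\qquad \hat\Psi_n=P(M_n^+)^*+Q(M_n^-)^*.
$$

The two block columns of $\Psi_n$ are limits of $T_{n,l}P$ and $\hat T_{l,n}Q$. The two block rows of $\hat\Psi_n$ are limits of $PT_{l,n}$ and $Q\hat T_{n,l}$. All four therefore extend to Schur functions on $\mathbb H$.

We have $(M_n^+)^*M_n^-=g_n\mathsf s\,g_n^{-1}$ with $\mathsf s$ independent of $n$. Let $\alpha$ and $\hat\alpha$ be the diagonal blocks of $\mathsf s$. Then

$$
\hat\Psi_n\Psi_n=\operatorname{diag}(\alpha,\hat\alpha),\qquad
\det\Psi_n=\det\alpha=\det\hat\alpha=:d. \tag{3.1}
$$

The determinant identities hold because $(M_n^\pm)^*\Psi_n$ are block triangular. The off-diagonal blocks of $g_n\mathsf s\,g_n^{-1}$ tend weakly to zero by the Riemann–Lebesgue lemma. Thus, locally uniformly in $\mathbb H$,

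$$
\begin{aligned}
\Psi_n&\to\operatorname{diag}(\alpha,I),& P\hat\Psi_n&\to P&&(n\to+\infty),\\
\Psi_n&\to\operatorname{diag}(I,\hat\alpha),& Q\hat\Psi_n&\to Q&&(n\to-\infty).
\end{aligned} \tag{3.2}
$$

By lower semicontinuity, $\alpha$, $\hat\alpha$ and the diagonal blocks of $\Psi_n$ are normalized, and

$$
\ell(P\Psi_nP)\le\sum_{j<n}\operatorname{tr}PQ_j,\qquad
\ell(Q\Psi_nQ)\le\sum_{j\ge n}\operatorname{tr}PQ_j. \tag{3.3}
$$

Since $\Psi_nP$ is a contraction, $\|\Psi_nP-P\|^2\le2\|P\Psi_nP-P\|$. Analogous bounds hold for the other block column and for the block rows of $\hat\Psi_n$. In particular,

$$
\|\Psi_n(z)-I\|\le4(\mathcal M/\operatorname{Re}z)^{1/2}. \tag{3.4}
$$

We call $\mu=\mu_d$ the *spectral measure*, and the zeros of $d$ in $\mathbb H$ the *eigenvalues*. We now show that

$$
\mu(\overline{\mathbb H})=\mathcal M,\qquad |d(1)|^2=e^{-\mathcal E}. \tag{3.5}
$$

Choose $l<n$ so that the magnetization outside $[l,n)$ is at most $\varepsilon$. Insert the preceding bounds into $\alpha=P\hat\Psi_nT_{n,l}\Psi_lP$. Since $T_{n,l}(x)=I+O(1/x)$, they give

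$$
\|\alpha(x)-PT_{n,l}(x)P\|\le(8\varepsilon+o(1))/x.
$$

Hence $\|\rho(\alpha)-\sum_{l\le j<n}PQ_jP\|\le4\varepsilon$, and the first identity follows.

For the second, $A_j(1)$ is the projection onto the positive eigenspace of $U_j$. So $|d(1)|$ is the product of the cosines of all principal angles between consecutive eigenspaces. For one pair of neighbours, the product of the squared cosines is $|\det\frac12(U_j+U_{j+1})|$.

We also need the Jost matrix $\Psi[D]$ of $\Sigma[D]$. For this solution, $DP=T_{0,l}D_lP$ when $l<0$, and $DQ=\hat T_{l,0}D_lQ$ when $l>0$. The limit points of $D_l$ are block diagonal, so

$$
D=\Psi[D]_0\operatorname{diag}(\eta,\hat\eta). \tag{3.6}
$$

Here $\eta$ is a limit point of $PD_lP$ at $-\infty$, and $\hat\eta$ is a limit point of $QD_lQ$ at $+\infty$. In particular, the spectral measure of $\Sigma[D]$ is at most $\mu_D$, and its energy is finite.

As an example, let $N=2$ and let $\varphi$ be any normalized scalar inner function with $\varphi(1)\varphi(q)\ne0$. Take

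$$
D=\frac12\begin{pmatrix}\varphi+1&\varphi-1\\ \varphi-1&\varphi+1\end{pmatrix}. \tag{3.7}
$$

The functions $\varphi\pm1$ have no common inner divisor, so $\eta=\hat\eta=1$ and $d=\varphi$. Multiple zeros, infinitely many zeros and singular factors thus all occur in our class.

### 3.2 Time evolution

We show the following.

*Initial data of finite magnetization and energy extend to a solution of (2.2)–(2.3) if and only if $d(q)\ne0$. The solution is then unique and exists for all $m\in\mathbb Z$.*

Suppose first that a time step satisfying (2.3) is given. Then $T_{n,l}^{m+1}=B_n^mT_{n,l}^m(B_l^m)^{-1}$, and $B_l^m\to E_q(\Pi_\circ)$ uniformly on the axis. Hence $M_n^{\pm,m+1}=B_n^mM_n^{\pm,m}E_q(\Pi_\circ)^{-1}$. It follows that $\alpha$ and $\hat\alpha$ are conserved, and that

$$
\Psi_n^m=\Phi_n^m\,\Psi_0^0\,(g_n^m)^{-1}. \tag{3.8}
$$

Finite energy means $d(1)\ne0$. If also $d(q)\ne0$, then (3.8) and (2.8) give $U=\Sigma[\Psi_0^0]$. This proves uniqueness.

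For existence, define $U=\Sigma[F]$ with $F=\Psi_0^0$. It has the prescribed values at $m=0$. Suppose that at level $m$ the magnetization is finite and $F_n^m$ is the Jost matrix. By (3.2), the limits of $F_n^m(q)$ are invertible and block diagonal. So (2.8) and its reversed form show that $\Pi_n^m$ and $\Pi_n^{m-1}$ tend to $\Pi_\circ$. The $z^{-1}$ coefficient of (2.2) is

$$
Q_n^{m+1}-Q_n^m=|\kappa|(\Pi_{n+1}^m-\Pi_n^m).
$$

Summing it shows that the magnetization is finite at levels $m\pm1$. The preceding computation then identifies $F_n^{m\pm1}$ with the Jost matrices, which completes the induction.

To prove necessity, let $p$ be an eigenvalue and $0\ne e\in\ker\Psi_0(p)$. Put $\beta=\beta_1(p)$ and

$$
\psi_n=\Psi_n(p)Pe=-\beta^n\Psi_n(p)Qe.
$$

By (3.2) this sequence is nonzero, and it satisfies

$$
\psi_{n+1}=A_n(p)\psi_n,\qquad |\psi_n|\le|e|\min(1,|\beta|^n). \tag{3.9}
$$

A nonzero solution with this bound cannot lie in subspaces tending to $\operatorname{Ran}P$, since then $|\psi_{n+1}|/|\psi_n|\to1$ at $+\infty$. Nor can it lie in subspaces tending to $\operatorname{Ran}Q$, since then the ratio tends to $|\beta|$ at $-\infty$.

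Suppose that $p=q$ and a time step exists. By (2.2), $(I-\Pi_n)\psi_n$ satisfies (3.9) at the next time level. It lies in $\ker\Pi_n$, so it must vanish. But then $\psi_n\in\operatorname{Ran}\Pi_n$, which is also impossible. This proves necessity.

The same eigenfunction gives a lower bound on the amplitude. With $r=(1+|\beta|)/2$, the sequence $y_n=r^{-n}\psi_n$ is square summable, and

$$
ry_{n+1}-(P+\beta Q)y_n=(\beta-1)(Q_n-Q)y_n.
$$

The left side has $\ell^2$ norm at least $\frac12(1-|\beta|)\|y\|$. Hence, for every eigenvalue $p$ and every $m$,

$$
\sup_n\|U_n^m-\Sigma\|\ge\tfrac12\big(|p+1|-|p-1|\big)>0. \tag{3.10}
$$

## 4. Soliton resolution

Define the velocity

$$
v(z)=-\epsilon\,\frac{\log|\beta_q(z)|}{\log|\beta_1(z)|},\qquad\text{so that}\qquad |f_n^m|=|\beta_1|^{\,n-mv}. \tag{4.1}
$$

It extends continuously to $\overline{\mathbb H}$, with $v(1)=0$, $v(q)=-\epsilon\infty$ and

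$$
v(it)=-\epsilon|\kappa|\,\frac{1+t^2}{|it-q|^2}.
$$

Since $q\ne1$, each level set of $v$ meets $i\mathbb R$ in at most two points.

For $c\in[-\infty,\infty]$, use (C) to define

$$
\delta_c^+=\operatorname{diag}\big(\alpha_{\{v<c\}},\hat\alpha_{\{v>c\}}\big),\qquad
\delta_c^-=\operatorname{diag}\big(\alpha_{\{v>c\}},\hat\alpha_{\{v<c\}}\big), \tag{4.2}
$$

$$
D_c^\pm=\big(\tfrac12\Psi_0^0\operatorname{adj}\delta_c^\pm\big)_{\{v=c\}},\qquad S_c^\pm=\Sigma[D_c^\pm]. \tag{4.3}
$$

The matrices $\delta_c^\pm$ play the role of the partial transmission coefficients in [8–10]. The factor $\frac12$ only makes the bracket a Schur function. It adds a multiple of Lebesgue measure on the axis, which does not charge $\{v=c\}$. Thus $D_c^\pm$ is a normalized inner function with measure $\mu|_{\{v=c\}}$, determined by the initial data.

**Theorem.** *Let $U$ be a solution of (2.2)–(2.3) of finite energy, and let $\mathcal V$ be the set of velocities $v(p)$ of its eigenvalues.*

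*(i) The solution $S_c^\pm$ has spectral measure $\mu|_{\{v=c\}}$, and*

$$
\lim_{m\to\pm\infty}\ \sup_n\Big\|U_n^m-\Sigma-\sum_{c\in\mathcal V}\big((S_c^\pm)_n^m-\Sigma\big)\Big\|=0. \tag{4.4}
$$

*The series converges absolutely, uniformly in $n$ and $m$.*

*(ii) If $|m_j|\to\infty$ and $n_j/m_j\to c$, then every pointwise limit of the translates $U_{n+n_j}^{m+m_j}$ is a multisoliton with simple poles. Its parameters $p_i$ are eigenvalues of velocity $c$.*

*(iii) We have $\sup_n\|U_n^m-\Sigma\|\to0$ if and only if there is no eigenvalue.*

*(iv) For every real $c$ with $\mu\{v=c\}=0$,*

$$
\lim_{m\to+\infty}\ \frac18\sum_{n<cm}\operatorname{tr}(U_n^m-\Sigma)^2=\mu\{v<c\}. \tag{4.5}
$$

We give the proof for $m\to+\infty$ and omit the superscript $+$. By (4.1), negative times only interchange the sets $\{v<c\}$ and $\{v>c\}$.

Fix a sequence with $m_j\to+\infty$ and $n_j/m_j\to c$. Write $\Psi_j=\Psi_{n_j}^{m_j}$, and denote its block columns by $X_j$ and $\hat X_j$. After passing to a subsequence, $\Psi_j\to\Psi_*=(X_*,\hat X_*)$ locally uniformly, with $\det\Psi_*=d$. The translates of $U$ are $\Sigma[\Psi_j]$, so they converge to $\Sigma[\Psi_*]$.

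### 4.1 Limits of the Jost matrix

We first show that

$$
D_*:=\Psi_*\delta_c^{-1}\ \text{ is a normalized inner function with measure }\mu|_{\{v=c\}}. \tag{4.6}
$$

Fix $l$, and let $Y_l$ and $\hat Y_l$ be the block rows of $\hat\Psi_l^0$. Put $f_j=f_{n_j-l}^{m_j}$ and

$$
L_j=\Psi_j(P+f_jQ)(\Psi_l^0)^{-1}. \tag{4.7}
$$

By (3.8), $L_j$ is $\Phi_{n_j}^{m_j}(\Phi_l^0)^{-1}$ times a power of $\beta_q$. It is thus holomorphic on $\overline{\mathbb H}\setminus\{1,q\}$ and unitary on the axis. By (3.1),

$$
d\,L_j=X_j(\operatorname{adj}\alpha)Y_l+f_j\,\hat X_j(\operatorname{adj}\hat\alpha)\hat Y_l.
$$

Each point of $\{v<c\}\setminus\{1,q\}$ has a neighbourhood in $\overline{\mathbb H}$ on which $|f_j|\le1$ for large $j$. Off the axis, $f_j\to0$ locally uniformly there. On such a neighbourhood,

$$
\|d\,L_j\|\le2,\qquad d\,L_j\to X_*(\operatorname{adj}\alpha)Y_l. \tag{4.8}
$$

Let $\gamma=\langle X_*(\operatorname{adj}\alpha)Y_le,e'\rangle\not\equiv0$, with unit vectors $e,e'$. This is a scalar Schur function. We claim that $\mu_\gamma\ge\mu$ on $\{v<c\}$.

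At an eigenvalue in this set, $dL_j$ vanishes at least to the order of $d$, and so does its limit.

At a point of the axis, take a small half-disc centred there. Let $u$ be the Poisson integral in this half-disc of the data $0$ on the diameter and $\log(2/|d|)$ on the arc. It is finite because $\log(2/|d|)$ is positive and superharmonic. It tends to zero locally uniformly at the open diameter. Since $\log\|L_j\|$ is subharmonic and vanishes on the axis, (4.8) gives $\log\|L_j\|\le u$. Hence

$$
-\log|\gamma|\ge-\log|d|-u.
$$

Taking vague limits at the diameter proves the claim.

Write $\alpha=G\alpha_<$, where $\alpha_<=\alpha_{\{v<c\}}$. The claim says that $|\gamma|\le|\det\alpha_<|$ in all of $\mathbb H$. Let $l\to+\infty$ and use (3.2) to obtain

$$
\|X_*\operatorname{adj}\alpha\|\le|\det\alpha_<|.
$$

For $Z=X_*\alpha_<^{-1}$, both

$$
Z\det G=\frac{X_*(\operatorname{adj}\alpha)\,G}{\det\alpha_<}\qquad\text{and}\qquad Z\det\alpha_<=X_*\operatorname{adj}\alpha_<
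$$

are therefore Schur functions. By (A), so is $Z$.

Now apply the same argument to $L_j/f_j$ on $\{v>c\}$, and let $l\to-\infty$. It shows that $\hat Z=\hat X_*\hat\alpha_{\{v>c\}}^{-1}$ is a Schur function.

Thus $D_*=(Z,\hat Z)$ is bounded and holomorphic, and its columns have length at most one. Its determinant $d/\det\delta_c$ has measure $\mu|_{\{v=c\}}$, so it has modulus one almost everywhere on the axis. The equality case of Hadamard's inequality shows that $D_*$ is unitary there. Finally, (3.4) gives $D_*(+\infty)=I$. This proves (4.6).

Since $\delta_c$ is block diagonal, the limit of the translates is $\Sigma[D_*]$. If $\mu\{v=c\}=0$, then $D_*=I$ and the limit is the vacuum.

### 4.2 Identification of the limit

Let $(D_c)_n^m$ be the matrices (2.9) belonging to $S_c$. Define $G_n^m$ by

$$
\tfrac12\Psi_n^m\operatorname{adj}\delta_c=G_n^m(D_c)_n^m. \tag{4.9}
$$

This equation shows that $G_n^m$ is holomorphic at $1$ and $q$. By (2.9) and (3.8), we also have $G_n^m=\Phi_n^mG_0^0(\Phi[D_c]_n^m)^{-1}$, and $G_0^0$ is a Schur function by (4.3). So $G_n^m$ is bounded and holomorphic in $\mathbb H$, with contractive boundary values. It is therefore a Schur function.

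Along a further subsequence, $G_{n_j}^{m_j}\to G_*$ and $(D_c)_{n_j}^{m_j}\to\tilde D_*$. Then (4.9) becomes

$$
\tfrac12(\det\delta_c)\,D_*=G_*\tilde D_*.
$$

Both $D_*$ and $\tilde D_*$ are normalized right factors of this function belonging to the set $\{v=c\}$. By the uniqueness in (C), they coincide. Every subsequence has a further subsequence to which this argument applies. Hence, along the original sequence,

$$
U_{n_j}^{m_j}-(S_c)_{n_j}^{m_j}\to0. \tag{4.10}
$$

Equation (4.9) also determines the spectral measure of $S_c$. Put $m=0$ and let $n\to-\infty$ along a subsequence. By (3.2), the factor $\eta$ in (3.6) is a right divisor of the upper block of $\frac12\operatorname{adj}\delta_c$. The measure of that block does not charge $\{v=c\}$, while $\mu_\eta$ is carried by this set. Hence $\eta=I$. Letting $n\to+\infty$ gives $\hat\eta=I$ in the same way. Thus $S_c$ has spectral measure $\mu|_{\{v=c\}}$.

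### 4.3 Absence of multiple poles and singular factors

We now prove (ii). We may assume that $\mu\{v=c\}>0$, so that $c$ is finite. The measure $\mu|_{\{v=c\}}$ consists of eigenvalues and at most two atoms on the axis. Let $\chi$ be the Blaschke product with a simple zero at each of these eigenvalues, and put

$$
R=\Psi_*Q\Psi_*^{-1}=D_*QD_*^{-1}.
$$

We show that $\chi R$ is a Schur function.

To each atom $p$ of $\mu|_{\{v=c\}}$ we attach a field $\mathbb F$, a valuation $\nu$ and a derivation $\partial$.

- If $p\in\mathbb H$, let $\mathbb F$ be the field of meromorphic germs at $p$. Let $\nu$ be the order of vanishing, and put $\partial=(z-p)\,d/dz$.
- If $p\in i\mathbb R$, put $\zeta=1/(z-p)$ and $\partial=d/d\zeta$. Let $\mathbb F$ consist of quotients of functions that are bounded and holomorphic on some half-plane $\operatorname{Re}\zeta>r$. For such a bounded $\gamma\not\equiv0$, let $\nu(\gamma)$ be the largest $\sigma$ for which $e^{\sigma\zeta}\gamma$ is bounded.

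In the second case, $\nu(\gamma)$ is the exponent of the factor $e^{-\sigma\zeta}$ in the canonical factorization of $\gamma$. It is therefore additive and extends to quotients. It does not depend on $r$, because $e^{\sigma\zeta}$ is bounded on vertical strips. It vanishes on nonzero rational functions, and it equals $2\mu_\gamma\{p\}$ for Schur functions.

In both cases,

$$
\nu(\gamma_1+\gamma_2)\ge\min(\nu(\gamma_1),\nu(\gamma_2)),\qquad \nu(\partial\gamma)\ge\nu(\gamma). \tag{4.11}
$$

At a boundary atom, the second inequality follows from Cauchy's estimate and the quotient rule.

A lower bound on $\nu$ is preserved under pointwise limits of uniformly bounded holomorphic functions on a fixed disc or half-plane. On the half-plane this holds because $\nu(\gamma)\ge\sigma\ge0$ implies $|\gamma|\le\|\gamma\|_\infty e^{-\sigma(\operatorname{Re}\zeta-r)}$.

Call a matrix over $\mathbb F$ *integral* if all its entries have $\nu\ge0$. We claim that $\Psi=\Psi_0^0$ can be written as

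$$
\Psi=C_1C_2C_3C_4, \tag{4.12}
$$

where $C_1$ and $C_1^{-1}$ are integral, $C_2$ is diagonal, $C_3$ is constant and $C_4$ is block diagonal.

Use Gaussian elimination, always choosing a pivot of least valuation. The elementary matrices involved are then integral, with integral inverses. Row operations bring $\Psi$ to the form $\left(\begin{smallmatrix}I&F\\0&I\end{smallmatrix}\right)$ times a block-diagonal matrix. Row and column operations give $F=O_1F_0F_1O_2$. Here $O_i^{\pm1}$ are integral, $F_0$ is invertible and diagonal, and $F_1$ has constant entries $0$ and $1$. Finally,

$$
\begin{pmatrix}I&F\\0&I\end{pmatrix}=C\begin{pmatrix}I&F_1\\0&I\end{pmatrix}C^{-1},\qquad
C=\operatorname{diag}(O_1,O_2^{-1})\operatorname{diag}(F_0,I),
$$

which proves (4.12).

The matrix $V=-C_4^{-1}\partial C_4$ is block diagonal, and

$$
\Gamma:=(\partial\Psi+\Psi V)\Psi^{-1}=(\partial C_1)C_1^{-1}+C_1(\partial C_2)C_2^{-1}C_1^{-1}
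$$

is integral by (4.11). Take $l=0$ in (4.7). Since $L_j$ is rational, regular and invertible at $p$, the matrix

$$
\Gamma_j=L_j\Gamma L_j^{-1}+(\partial L_j)L_j^{-1}
$$

is integral too. From $L_j\Psi=\Psi_j(P+f_jQ)$, and because $V$ commutes with $P+f_jQ$, we obtain

$$
\Gamma_j=(\partial\Psi_j+\Psi_jV)\Psi_j^{-1}
+\Big(n_j\frac{\partial\beta_1}{\beta_1}+\epsilon m_j\frac{\partial\beta_q}{\beta_q}\Big)\Psi_jQ\Psi_j^{-1}. \tag{4.13}
$$

The functions $\Psi_j$, $\operatorname{adj}\Psi_j$ and $\partial\Psi_j$ are uniformly bounded on a fixed disc or half-plane. The denominators in (4.13) come from $d$, $V$, $\beta_1$ and $\beta_q$, and do not depend on $j$. So there is a fixed nonzero $\xi\in\mathbb F$ for which the matrices $\xi\Gamma_j/m_j$ are holomorphic and uniformly bounded on one such domain. Their entries have valuation at least $\nu(\xi)$. Their limit is $\xi wR$, where

$$
w=c\,\frac{\partial\beta_1}{\beta_1}+\epsilon\,\frac{\partial\beta_q}{\beta_q}.
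$$

Consequently $wR$ is integral.

At a boundary atom, $w$ is a nonzero rational function. Thus $\nu(w)=0$, and $R$ is integral.

At an eigenvalue we have $\nu(w)=1$. Otherwise, using $v(p)=c$, we would have

$$
\frac{\beta_1'}{\beta_1\log|\beta_1|}=\frac{\beta_q'}{\beta_q\log|\beta_q|}\quad\text{at }p.
$$

Both maps satisfy $|\beta'|=(1-|\beta|^2)/(2\operatorname{Re}z)$. The modulus of each side is therefore $\sinh y/(y\operatorname{Re}p)$, with $y=-\log|\beta(p)|$. This is strictly increasing in $y$, so $|\beta_1(p)|=|\beta_q(p)|$. After a rotation, the two conformal maps onto the disc then have the same value and derivative at $p$. This forces $q=1$, a contradiction. Hence $R$ has at most a simple pole at $p$.

Now let $\gamma=\langle Re,e'\rangle\det D_*\not\equiv0$, with unit vectors $e,e'$. It is a Schur function, and the two cases give $\mu_{\chi\gamma}\ge\mu_{D_*}$ at every atom of $\mu_{D_*}$. This measure is purely atomic, so $\chi R$ is a Schur function.

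It remains to recover the product (2.11). The closure of the row space $H^2D_*P+H^2D_*Q$ is $H^2\Xi$, with $\Xi$ inner and block diagonal. Thus $D_*=D'\Xi$ with $D'$ inner. We normalize both factors, and then $\Sigma[D_*]=\Sigma[D']$. The identities

$$
\chi D_*Q=(\chi R)D_*,\qquad \chi D_*P=\chi(I-R)D_*
$$

give $\chi H^2\Xi\subset H^2D'\Xi$. Hence $\chi D'^{-1}$ is inner. It follows that $\det D'$ is a Blaschke product with zeros among those of $\chi$, and that $D'^{-1}$ has only simple poles.

Let $\pi_1$ project onto $\ker D'(p_1)$. The residue of $D'^{-1}$ at $p_1$ has its range in this kernel. So $D'E_{p_1}(\pi_1)^{-1}$ is inner and invertible at $p_1$. Repeat this at the other zeros. The remaining factor has $\ell\to0$, so it tends to $I$ by (2.6). Thus $D'$ has the form (2.11), which proves (ii).

### 4.4 Completion of the proof

By (2.10), $\|S_{c'}-\Sigma\|\le2\mu\{v=c'\}$ at every site. These bounds sum to at most $2\mathcal M$, which gives the convergence of the series in (4.4).

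Suppose that (4.4) fails along a sequence $(n_j,m_j)$. We may assume that $n_j/m_j\to c\in[-\infty,\infty]$. For $c'\ne c$, the spectral measure of $S_{c'}$ does not charge $\{v=c\}$. Section 4.1, applied to the solution $S_{c'}$, gives $(S_{c'})_{n_j}^{m_j}\to\Sigma$. By dominated convergence, the sum of the terms with $c'\ne c$ tends to zero.

If $c\in\mathcal V$, then (4.10) gives a contradiction. If $c\notin\mathcal V$, then (ii) gives $U_{n_j}^{m_j}\to\Sigma$, which is again a contradiction. This proves (i). Part (iii) follows from (i) and (3.10).

For (iv), take $n_j=\lceil cm_j\rceil$. Along a subsequence, $P\Psi_jP\to(PD_*P)\alpha_{\{v<c\}}$. By (3.3) and lower semicontinuity, the magnetization to the left of $n_j$ has lower limit at least $\mu\{v<c\}$. Likewise, the magnetization on the remaining sites has lower limit at least $\mu\{v>c\}$. By (3.5), these two bounds add up to $\mathcal M$. Both are therefore attained, and the theorem is proved. ∎

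### 4.5 The asymptotic solitons

Suppose that $\mu|_{\{v=c\}}$ consists of finitely many eigenvalues $p_i$, and that $\dim\ker\Psi_0^0(p_i)$ equals the order of the zero of $d$ at $p_i$. The second condition always holds for simple zeros. Since $G_0^0(p_i)$ in (4.9) is invertible, $S_c^\pm$ is the quasideterminant solution (2.12) with

$$
\operatorname{Ran}\theta_i^\pm=\delta_c^\pm(p_i)\ker\Psi_0^0(p_i). \tag{4.14}
$$

The outgoing polarization is thus obtained from the incoming one by the matrix $\delta_c^+(p_i)\delta_c^-(p_i)^{-1}$. No hypothesis on the rest of the spectrum is needed. For pure multisoliton data, this is a refactorization of the kind that underlies Yang–Baxter maps for matrix solitons [22]. In general it includes the effect of the radiation as well.

For $N=2$, let $p$ be a simple eigenvalue that carries all the mass at velocity $c$, and write $\theta^\pm=(e_1^\pm,e_2^\pm)^T$. The soliton is centred at $n=cm+x^\pm$, where $|f_n^m(p)|=|e_1^\pm/e_2^\pm|$. Equations (2.5) and (4.14) give its total displacement:

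$$
x^+-x^-=\frac{2}{\big|\log|\beta_1(p)|\big|}\int_{\{v\ne c\}}\operatorname{sgn}\big(c-v(s)\big)\,\mathcal P(p,s)\,d\mu(s). \tag{4.15}
$$

Finally, take $\varphi=e^{-1/z}$ in (3.7). The resulting solution is reflectionless and has magnetization $1/2$, but it has no eigenvalue. By (iii), it tends uniformly to the vacuum.

## 5. Concluding remarks

We have extended the DT of the time-discrete GLHM model to inner Darboux matrices and used it to solve the Cauchy problem. Every Hermitian solution of finite magnetization and energy resolves into Darboux transforms of the vacuum, and only multisolitons with simple poles occur as limiting profiles. Two limitations should be noted.

- The convergence in (4.4) is uniform in $n$, but we obtain no rate. The radiation is described only through its share of the magnetization in (4.5) and its effect on the solitons.
- The proof uses the unitarity of the Lax matrices on the imaginary axis. It does not cover non-Hermitian solutions of (1.2).
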